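\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\mre}{Re}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Polyhedral summation and capacity]{Polyhedral summation of multiple Fourier series and Riesz capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when Beurling's theorem on exceptional sets holds in the Sobolev spaces of the $n$-torus under multi-parameter summation. If $s>n/2-1$, the Fourier series of a function in $H^s$ converges outside a set of zero Riesz capacity, simultaneously along all exhausting sequences of convex polytopes with a bounded number of faces. The directions and positions of the faces are unrestricted. For $s=n/2-1$ such sums can diverge everywhere. For unrestricted rectangular sums in $H^{s,p}$, quasi-everywhere convergence holds if and only if $sp>n-2$. The main tool is a version of Carleson's maximal inequality, uniform over all directions, for measures of dimension less than two.
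\end{abstract}

\maketitle

\section{Introduction}
Let $n\geq2$ and $\T^n=(\R/2\pi\Z)^n$. Every bounded set $K\subset\R^n$ determines a partial sum
$$S_Kf(x)=\sum_{k\in K\cap\Z^n}\hat f(k)e^{ik\cdot x}$$
of the Fourier series of $f\in L^1(\T^n)$. The more freedom $K$ is given, the harder it is for these sums to converge. If $K$ runs through the dilates of one polytope, the Carleson--Hunt theorem \cite{Car,Hunt} yields almost everywhere convergence for $f\in L^p$, $p>1$ \cite{F2,Sj}. Independently varying side lengths already lead to everywhere divergence for a continuous function \cite{F1}, and a face of varying slope is equally harmful \cite{Kar}.

We allow both kinds of freedom at once. Let $\cP_m$ be the class of bounded intersections of at most $m$ closed half-spaces, and put
$$S_m^*f(x)=\sup_{K\in\cP_m}|S_Kf(x)|.$$
The series is said to \emph{converge polyhedrally} at $x$ if, for every $m\geq 2n$, we have $S_m^*f(x)<\infty$, and $S_{K_i}f(x)$ converges whenever $K_i\in\cP_m$ and each lattice point belongs to all but finitely many $K_i$. If only the rectangles $\prod[-N_i,N_i]$ are admitted, this is convergence \emph{in the sense of Pringsheim}.

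When $f$ has some smoothness, the exceptional set should be measured by capacity. Beurling \cite{Beu} proved that the Fourier series of $f\in H^{1/2}(\T)$ converges off a set of logarithmic capacity zero, and Salem and Zygmund \cite{SZ} treated $H^s(\T)$. In several variables, Lippman and Shapiro \cite{LS} considered spherical summation in $H^1(\T^n)$ with the ordinary capacity; see also \cite{Mon}. The starting point of this article is the work of Perfekt \cite{Per}, who obtained a multi-parameter theorem: Pringsheim convergence holds quasi-everywhere in the Dirichlet space of the polydisc. There the space, the capacity and the summation method share one product structure, and the proof iterates a Tauberian theorem in one variable. Sobolev spaces and general polytopes have no such structure.

To state our results, let $G_s>0$ be the periodic Bessel kernel, $\hat G_s(k)=(1+|k|^2)^{-s/2}$. For $1<p<\infty$ let $H^{s,p}=G_s*L^p(\T^n)$, write $H^s=H^{s,2}$, and define
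$$C_{s,p}(E)=\inf\left\{\|g\|_p^p \,:\, g\geq0,\ G_s*g\geq1\text{ on }E\right\}.$$
Thus $C_{s,2}$ is comparable to the Riesz capacity with kernel $|x|^{2s-n}$, and to logarithmic capacity when $s=n/2$. Our main result is the following.

\begin{theorem}\label{thm:poly}
Let $n/2-1<s\leq n/2$ and $f\in H^s$. Then the Fourier series of $f$ converges polyhedrally outside a set of $C_{s,2}$-capacity zero. Moreover,
$$C_{s,2}(\{S_m^*f>\lambda\})\leq C(n,m,s)\,\lambda^{-2}\|f\|_{H^s}^2,\qquad\lambda>0.$$
\end{theorem}

On $\T^2$, any positive amount of smoothness is therefore enough. In every dimension the range is the best possible, even if one asks for convergence at a single point.

\begin{theorem}\label{thm:polysharp}
There is an $f\in H^{n/2-1}$ such that, for every $x\in\T^n$, $|S_{K_i}f(x)|\to\infty$ along some sequence $K_i\in\cP_{2n+1}$ which exhausts $\Z^n$.
\end{theorem}

Rectangular sums converge almost everywhere in $H^s$ for all $s>0$ \cite{Sj}, so one might expect Beurling's theorem to hold for them without restriction. However, the same threshold appears, for a different reason.

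\begin{theorem}\label{thm:rect}
Let $1<p<\infty$ and $0<sp\leq n$.
\begin{enumerate}
\item If $sp>n-2$, then the Fourier series of every $f\in H^{s,p}$ converges in the sense of Pringsheim outside a set of $C_{s,p}$-capacity zero.
\item If $sp\leq n-2$, then there are a continuous $f\in H^{s,p}$ and a compact set $E$ with $C_{s,p}(E)>0$ such that the rectangular sums of $f$ diverge unboundedly at every point of $E$, even under the restriction $N_i\leq2N_j$ for all $i,j$.
\end{enumerate}
\end{theorem}

In particular, for functions with finite Dirichlet integral and the ordinary capacity, Beurling's theorem holds for rectangular sums on $\T^2$ and $\T^3$, and fails on $\T^n$ for $n\geq4$.

\begin{remark}
The capacity in the positive statements cannot be improved. If $C_{s,p}(E)=0$, there is $0\leq g\in L^p$ with $f=G_s*g=\infty$ on $E$. By lower semi-continuity the Fej\'er means of $f$ tend to infinity on $E$, so its rectangular sums are unbounded there.
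\end{remark}

The Dirichlet kernel of a polytope decays only like $|x|^{-1}$ along the normals of the faces. Arguments based on its size, such as that of \cite{SZ}, are therefore confined to sets of dimension at most one. We reach dimension two through the next theorem, or rather its periodic form, Proposition~\ref{prop:main}.

\begin{theorem}\label{thm:half}
Let $0<\gamma<2$, and let $\mu$ be a positive measure on $\R^n$ with $\mu(B(x,r))\leq r^\gamma$ for all $x$ and all $r\geq1$. If $f\in L^2(\R^n)$ and $\hat f$ is supported in the unit ball, then
$$\int\sup_H\Big|\int_H\hat f(\eta)e^{ix\cdot\eta}\,d\eta\Big|^2d\mu(x)\leq C(n,\gamma)\|f\|_2^2,$$
where the supremum is taken over all half-spaces $H$.
\end{theorem}

For arc length on a line this contains Carleson's inequality. It is false for $\gamma=2$, since the supremum decays like $|x|^{-1}$ when $\hat f$ is a bump function. The proof sorts the scales at each point by a density parameter, an idea which goes back to Fefferman \cite{F3} and Lacey and Thiele \cite{LT}, and which Lacey and Li \cite{LL} applied to vector fields. In dense tubes we use the Carleson--Hunt theorem. The resulting pieces are summed by a variant of C\'ordoba's argument \cite{Cor}, which gains a power of the density when $\gamma<2$.

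Our methods require positive smoothness. They do not settle the almost everywhere convergence of spherical sums in $L^2(\T^n)$; see \cite{Zh} for the status of that problem.

\section{Preliminaries}
We write $X\lesssim Y$ if $X\leq CY$, where $C$ depends only on $n$, $m$ and the exponents under consideration. The constants $C$ and $c>0$ may change from line to line.

\subsection{Capacity}
The following facts can be found in \cite[Ch.~1--2]{AH}. With $|x|$ denoting the distance to the origin in $\T^n$, we have $G_s(x)\approx|x|^{s-n}$ for $0<s<n$, while $G_n$ has a logarithmic singularity. If $0\leq g\in L^p$, then $G_s*g$ is finite outside a set of $C_{s,p}$-capacity zero. For a Borel set $E$,
\begin{equation}\label{eq:dual}
C_{s,p}(E)^{1/p}=\sup\left\{\mu(E)\,:\,\mu\geq0,\ \supp\mu\subset E,\ \|G_s*\mu\|_{p'}\leq1\right\}.
\end{equation}
Also, $\|G_s*\mu\|_2^2=\iint G_{2s}(x-y)\,d\mu(x)\,d\mu(y)$.

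We fix a smooth Littlewood--Paley decomposition $f=\sum_{j\geq1}f_j$, with $\hat f_j$ supported in $|k|\leq2^j$. Then $\|(\sum4^{js}|f_j|^2)^{1/2}\|_p\approx\|f\|_{H^{s,p}}$.

\subsection{The Carleson operator along a line}
Fix an even function $\chi\in C_c^\infty(-1,1)$ which equals $1$ on $[-\frac12,\frac12]$. For $l\geq1$ let $\psi_l(t)=(\chi(2^{-l}t)-\chi(2^{1-l}t))/t$. Given a unit vector $w$ and $\xi\in\R$, define
\begin{align*}
T_0^{w,\xi}f(x)&=i\pi f(x)+\mathrm{p.v.}\int f(x-tw)e^{i\xi t}\chi(t)\,\frac{dt}t,\\
T_l^{w,\xi}f(x)&=\int f(x-tw)e^{i\xi t}\psi_l(t)\,dt,\qquad l\geq1,
\end{align*}
and
$$T_{a,b}^{w,\xi}=\sum_{l=a}^bT_l^{w,\xi},\qquad M_wf(x)=\sup_{R>0}\frac1R\int_{-R}^R|f(x-tw)|\,dt.$$
The Fourier multiplier of $T_{0,b}^{w,\xi}$ is
\begin{equation}\label{eq:mult}
2\pi i\,\omega\big(2^b(\xi-w\cdot\eta)\big),\qquad\omega(u)=\frac12+\frac1{2\pi}\int\frac{\sin ut}t\chi(t)\,dt.
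\end{equation}
Here $\omega'$ is a Schwartz function and $\omega(u)=\one_{u>0}+O(|u|^{-1})$. In particular, the multiplier of $T_{a,b}^{w,\xi}$ is a function of $w\cdot\eta$ of uniformly bounded variation. Hence $|T_{a,b}^{w,\xi}f|$ is dominated by a constant times the Carleson maximal function of $f$ in the direction $w$. Since $|\psi_l'|\lesssim4^{-l}$, we also have
\begin{equation}\label{eq:shift}
|T_{a,b}^{w,\xi}f(x)|\leq|T_{a,b}^{w,\xi}f(x+tw)|+CM_wf(x+tw),\qquad|t|\leq2^a,\ a\geq1.
\end{equation}

We need a local form of the Carleson--Hunt theorem. Its proof is the usual stopping time argument of sparse domination, as in \cite{Ler}. On the line we omit $w$ from the notation.

\begin{lemma}\label{lem:line}
Let $r>1$, $\ell\geq1$, and let $g$ be bounded and continuous on $\R$. Let $\kappa(t)$ be the least constant such that
$$|T_{a,b}^\xi g(t)|\leq\kappa(t)\sup_{R\geq2^a}\Big(\frac1R\int_{t-R}^{t+R}|g|^r\Big)^{1/r}$$
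for all $\xi$ and all $1\leq a\leq b\leq\ell$. Then $\int_Je^{c\kappa}\,dt\lesssim|J|$ for every interval $J$ with $|J|\geq2^\ell$.
\end{lemma}

\begin{proof}
We may assume that $J$ is dyadic, of length $2^\ell$. The operator $T^*g=\sup_{\xi,a,b}|T^\xi_{a,b}g|+Mg$ is bounded on $L^r(\R)$, by the Carleson--Hunt theorem. So for $B$ large, and every dyadic interval $I$, the set
$$Z_I=\Big\{t\in I\,:\,T^*(g\one_{3I})(t)>B\Big(\frac1{|I|}\int_{3I}|g|^r\Big)^{1/r}\Big\}$$
has measure at most $|I|/8$. The \emph{successors} of $I$ are the maximal dyadic $I'\subset I$ with $|I'\cap Z_I|>|I'|/4$. Their total length is at most $|I|/2$. Starting from $J$, take successors repeatedly, and let $J=I_1\supset\dots\supset I_{d(t)}$ be the resulting intervals which contain $t$. Then $|\{d>i\}|\leq2^{-i}|J|$, and it suffices to show that $\kappa\lesssim d$.

Put $|I_{d(t)+1}|=0$, and split $[a,b]$ into the ranges $|I_{i+1}|<2^l\leq|I_i|$. Let $[a',b']$ be such a range. The dyadic interval of length $2^{a'}$ containing $t$ lies in $I_i$ but in no successor of $I_i$. Hence it contains a point $t'\notin Z_{I_i}$. By \eqref{eq:shift},
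$$|T^\xi_{a',b'}g(t)|=|T^\xi_{a',b'}(g\one_{3I_i})(t)|\lesssim T^*(g\one_{3I_i})(t')\lesssim\Big(\frac1{|I_i|}\int_{3I_i}|g|^r\Big)^{1/r}.$$
Since $|I_i|\geq2^a$, the claim follows on summing over $i$.
\end{proof}

\subsection{Polytopes}
The next lemma removes nearly parallel faces, and keeps the faces away from the lattice points in $\Lambda_N=\Z^n\cap[-N,N]^n$.

\begin{lemma}\label{lem:cones}
Let $K\in\cP_m$ and $N\geq2$. On $\Lambda_N$, the function $\one_K$ is a sum of at most $C$ terms $\pm\one_{H_1}\cdots\one_{H_d}$, $0\leq d\leq n$. Here the $H_i$ are half-spaces whose unit normals satisfy $\sin\angle(w_i,w_j)\geq c$ for $i\neq j$, and $\operatorname{dist}(\Lambda_N,\partial H_i)\geq N^{-C}$.
\end{lemma}

\begin{proof}
We first show, by induction on $n$, that any intersection of at most $m$ half-spaces has such a decomposition outside finitely many hyperplanes, disregarding the distance condition. Choose a unit vector $e$ with $|e\cdot w|\geq c$ for each of the given normals $w$, and use coordinates $(\eta',t)\in e^\perp\times\R e$. By $\one_H=1-\one_{H^c}$, we may assume that the half-spaces are $\{t<h_i(\eta')\}$, with distinct affine functions $h_i$. Outside finitely many hyperplanes,
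$$\prod_i\one_{t<h_i}=\sum_i\one_{t<h_i}\prod_{j\neq i}\one_{h_i<h_j}.$$
Apply the induction hypothesis in $e^\perp$ to the inner products. The new normals are orthogonal to $e$, and hence transversal to the normal of $\{t<h_i\}$.

By enlarging $K$ slightly and then translating it by a small generic vector, we can arrange that $K\cap\Lambda_N$ is unchanged and that all hyperplanes involved miss $\Lambda_N$.

Now let $\{w\cdot\eta<\xi\}$ be one of the half-spaces. We may assume that $|\xi|<2nN$. Consider the pairs $(w',\xi')$ such that $w'\cdot k-\xi'$ has the sign of $w\cdot k-\xi$ for all $k\in\Lambda_N$, $|\xi'|<2nN$, and $w'$ lies in a small open cube around $w$ whose vertices are rational with bounded denominators. These pairs form a non-empty open polytope, defined by inequalities with integer coefficients $O(N)$. By Cramer's rule its vertices have denominators at most $N^C$. The barycentre of $n+2$ affinely independent vertices is an interior point with denominator at most $N^{C'}$, so it satisfies each inequality with margin $N^{-C'}$. We use it in place of $(w,\xi)$. Transversality persists if the cube is small enough.
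\end{proof}

\section{Convergence theorems}
It is convenient to rescale so that the frequencies have size at most about one. Let $N\geq2$ be an integer. Until the proof of Theorem~\ref{thm:poly}, functions and measures live on $\R^n$ and are $N\Z^n$-periodic, and norms are taken over $Q_N=[0,N)^n$, without normalization. Let $\mathcal B_N$ be the space of polynomials
$$f(x)=\sum_{k\in\Lambda_N}c_ke^{2\pi ik\cdot x/N}.$$
A periodic measure $\mu\geq0$ is a \emph{$\gamma$-measure} if $\mu(B(x,r))\leq r^\gamma$ for all $x$ and $1\leq r\leq N$. We put $\Phi(x)=(1+|x|)^{-n-1}$.

A \emph{tube} $\tau$ is a closed cylinder whose radius $\rho$ and length $R$ are powers of two with $1\leq\rho\leq\min(R,N)$. Its direction is $w_\tau$, and $C\tau$ is its dilate about the centre. Every $\gamma$-measure satisfies
\begin{equation}\label{eq:tube}
\mu(\tau)\lesssim\rho^{\gamma-1}R.
\end{equation}

\begin{lemma}\label{lem:max}
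Let $0<\gamma<2$, $\theta=1-\gamma/2$ and $q=2+\theta$. Let $N$ be sufficiently large, and let $\mu$ be a $\gamma$-measure consisting of finitely many atoms in each period. Attach to each atom $x$, periodically, a segment $\sigma_x\ni x$. Suppose that $1/N\leq\delta\leq1$ and that
\begin{equation}\label{eq:dens}
\mu(\{x\,:\,\sigma_x\subset\tau\})\lesssim\delta\rho R
\end{equation}
for every tube $\tau$. Let $\cM g(x)$ be the supremum of the averages of $|g|$ over the cylinders of radius $1$ and length at least $1$ which contain $\sigma_x$. Then, for $q'<p<\infty$,
$$\|\cM g\|_{L^p(\mu)}\lesssim\delta^c\|g\|_p.$$
\end{lemma}

\begin{proof}
Choose periodically an admissible cylinder $Y_x$ for each atom, and let $R_x$ be its length. Write $\mu_x=\mu(\{x\})$. For a periodic set $E$ of atoms, put $h=\sum_{x\in E}\mu_xR_x^{-1}\one_{Y_x}$. We shall prove that
\begin{equation}\label{eq:hq}
\|h\|_q^q\lesssim\delta^c\mu(E\cap Q_N).
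\end{equation}
By H\"older's inequality this gives the weak type $(q',q')$ with constant $O(\delta^c)$, and the lemma follows by interpolation with $L^\infty$.

Let $h_y$ be the part of $h$ coming from the $x$ with $R_x\leq R_y$. From the inequality $(\sum a_i)^q\leq q\sum_ia_i(\sum_{j\leq i}a_j)^{q-1}$ and periodicity,
$$\|h\|_q^q\leq q\sum_{y\in E\cap Q_N}\frac{\mu_y}{R_y}\int_{Y_y}h_y^{1+\theta}.$$
Fix $y$. It remains to bound the norm of $h_y$ in $L^{1+\theta}(Y_y,dx/R_y)$ by $O(\delta^c)$. Only the $x$ with $R_x\leq R_y$ and $Y_x\cap Y_y\neq\emptyset$ matter. Let $\phi_x$ be the angle between the axes of $Y_x$ and $Y_y$, and let $c_0>0$ be small.

First consider the $x$ with $R_x\sin\phi_x\leq c_0N$. Group them by the power of two $\rho$ for which $\rho\leq1+R_x\sin\phi_x<2\rho$, and put $\delta_\rho=\min(\delta,\rho^{-2\theta})$. For $x$ in this group, $Y_x$ lies within distance $C\rho$ of the axial line of $Y_y$, and $Y_x\cap Y_y$ projects into an interval $I_x$ of that line with $|I_x|=CR_x/\rho$. So on $Y_y$ the group contributes at most the function of one variable
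$$g_\rho=\sum_x\mu_xR_x^{-1}\one_{I_x}.$$
All these $Y_x$ lie in a tube of radius $O(\rho)$ and length $O(R_y)$. For a member $z$ of the group, those with $I_x\subset3I_z$ lie in a tube of radius $O(\rho)$ and length $O(\rho|I_z|)$. Hence \eqref{eq:tube} and \eqref{eq:dens} give
$$\int g_\rho\lesssim\delta_\rho R_y,\qquad\sum_{I_x\subset3I_z}\mu_xR_x^{-1}|I_x|\lesssim\rho\delta_\rho|I_z|.$$
On expanding the square, the second estimate shows that $\int g_\rho^2\lesssim\rho\delta_\rho\int g_\rho$. By H\"older's inequality,
$$\Big(\frac1{R_y}\int g_\rho^{1+\theta}\Big)^{1/(1+\theta)}\lesssim\delta_\rho\rho^\theta\leq\delta^{1/4}\rho^{-\theta/2}.$$
The sum over $\rho$ is $O(\delta^{1/4})$.

Now let $g_\infty$ be the contribution of the $x$ with $R_x\sin\phi_x>c_0N$. For such an $x$, the set $Y_y-Y_x$ lies within bounded distance of a parallelogram of area $R_xR_y\sin\phi_x$ and width $\gtrsim N$. Thus $O(R_xR_y\sin\phi_x/N^2)$ periodic translates of $Y_x$ meet $Y_y$, each in a set of volume $O(1/\sin\phi_x)$. Moreover, a given point lies in $O(R_x/N)$ translates. Since $\mu(Q_N)\lesssim N^{2-2\theta}$, we obtain
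$$\int_{Y_y}g_\infty\lesssim N^{-2\theta}R_y,\qquad g_\infty\lesssim N^{1-2\theta}.$$
The norm of $g_\infty$ is therefore $O(N^{-\theta})=O(\delta^\theta)$. This proves \eqref{eq:hq}.
\end{proof}

Fix $A\geq1$, let $L=\lfloor A\log_2N\rfloor$, and define
$$\cC f(x)=\sup_{w,\,\xi}\ \max_{1\leq a\leq b\leq L}|T_{a,b}^{w,\xi}f(x)|+\sup_wM_wf(x).$$

\begin{proposition}\label{prop:main}
If $0<\gamma<2$, $\mu$ is a $\gamma$-measure and $f\in\mathcal B_N$, then
$$\|\cC f\|_{L^2(\mu)}\leq C(n,\gamma,A)\|f\|_2.$$
\end{proposition}

\begin{proof}
The statement is trivial for bounded $N$, so let $N$ be large. Fix a Schwartz function $\varphi$ with $\hat\varphi=1$ on $[-2\pi,2\pi]^n$, and let $q>2$ be as in Lemma~\ref{lem:max}. By the Marcinkiewicz theorem, it suffices to show that $g\mapsto\cC(\varphi*g)$ maps $L^p$ to $L^{p,\infty}(\mu)$ for every $q'<p<\infty$. Choose $r>1$ with $p/r>q'$. Put $f=\varphi*g$ and $F=\Phi*|g|$. Then $\|F\|_p\lesssim\|g\|_p$, and
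\begin{equation}\label{eq:F}
|\partial^\alpha f(y)|\lesssim F(y)\approx F(x),\qquad|\alpha|\leq n,\ |x-y|\lesssim1.
\end{equation}

Let $\lambda>0$. In each unit cube, move the mass that $\mu$ gives to $\{\cC f>\lambda\}$ to a single point of this set, and discard the rest. Up to a constant factor we again obtain a $\gamma$-measure. We may thus assume that $\mu$ is atomic as in Lemma~\ref{lem:max} and that $\cC f>\lambda$ at every atom. We must prove that
\begin{equation}\label{eq:goal}
\lambda\,\mu(Q_N)^{1/p}\lesssim\|F\|_p.
\end{equation}
For $\delta=1$, condition \eqref{eq:dens} holds for any choice of segments, by \eqref{eq:tube}. So Lemma~\ref{lem:max} and \eqref{eq:F} dispose of the term $\sup_wM_wf$. Hence we may assume that each atom $x$ has, periodically, parameters $w_x,\xi_x$ and $1\leq a_x\leq b_x\leq L$ with
$$|T_{a_x,b_x}^{w_x,\xi_x}f(x)|>\lambda/2.$$

\emph{Step 1: sorting the scales.} Let $\sigma(x,l)=\{x+tw_x:|t|\leq2^l\}$. For a tube $\tau$ let
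$$E(\tau)=\{x\in\tau\,:\,\sin\angle(w_x,w_\tau)\leq\rho/R\}.$$
Let $k_0=\lfloor\log_2N\rfloor$. For $1\leq k\leq k_0$, call $\tau$ \emph{$k$-heavy} if $\mu(E(\tau))>2^{-k}\rho R$. By \eqref{eq:tube}, the radius of such a tube satisfies $\rho\leq2^{Ck}$. Let $l_k(x)$ be the largest $l\in[1,L]$ such that $\sigma(x,l)\subset8\tau$ for some $k$-heavy $\tau$, or $0$ if there is none. With $l_0=0$ and $l_{k_0+1}=L$, we have $l_0\leq l_1\leq\dots\leq l_{k_0+1}$. For $0\leq k\leq k_0$ put
$$U_k(x)=\sum_{\substack{a_x\leq l\leq b_x\\ l_k(x)<l\leq l_{k+1}(x)}}T_l^{w_x,\xi_x}f(x).$$
Then $\sum_k|U_k(x)|>\lambda/2$ at every atom.

\emph{Step 2: the density bound.} Fix $k$ and consider only the atoms with $l_k(x)<L$, since $U_k$ vanishes at the others. We claim that the segments $\sigma_x=\sigma(x,l_k(x)+1)$ satisfy \eqref{eq:dens} with $\delta=2^{-k}$. This is clear for $k=0$.

For $k\geq1$, let $\tau$ be a tube for which $X=\{x:\sigma_x\subset\tau\}$ is non-empty. Then $\tau$ is not $k$-heavy. Let $d_x$ be the half-length of $\sigma_x$, and note that $\sin\angle(w_x,w_\tau)\leq\rho/d_x$ for $x\in X$. For a subinterval $J$ of the axis, let $\tau_J$ be the part of $\tau$ over $J$. Starting with the whole axis, bisect $J$ whenever $|J|>\rho$ and some $x\in X\cap\tau_J$ has $d_x\leq|J|$. In that case $\sigma_x\subset8\tau_{J'}$ for both halves $J'$, so neither $\tau_{J'}$ is $k$-heavy. For each final interval $J$ we have $X\cap\tau_J\subset E(\tau_J)$. Hence
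$$\mu(X)\leq\sum_J2^{-k}\rho|J|=2^{-k}\rho R,$$
as claimed.

Let $\cM_k$ be the corresponding maximal operator, and put $V_k=(\cM_kF^r)^{1/r}$, with $V_k=0$ where $l_k=L$. By Lemma~\ref{lem:max} and \eqref{eq:F},
\begin{equation}\label{eq:V}
\|V_k\|_{L^p(\mu)}\lesssim2^{-ck}\|F\|_p,\qquad|T_l^{w_x,\xi_x}f(x)|\lesssim V_k(x),\quad l_k(x)<l\leq L.
\end{equation}
In particular $|U_{k_0}|\lesssim k_0V_{k_0}$, since $L\lesssim k_0$.

\emph{Step 3: selecting tubes.} For $k<k_0$ and each atom with $l_{k+1}(x)>l_k(x)$, fix periodically a $(k+1)$-heavy tube $\tau$ with $\sigma(x,l_{k+1}(x))\subset8\tau$. Let $\Omega$ be a cube made up of period cubes, so large that the tubes attached to the atoms of $\Omega$ all lie in $3\Omega$.

For fixed $k$ and $\rho$, go through these tubes in order of decreasing length, and select a tube if its set $E(\tau)$ is disjoint from those of the tubes already selected. If $E(\tau)$ meets $E(\tau')$ and $\tau'$ is at least as long as $\tau$, then $8\tau\subset C_1\tau'$, where $C_1$ is a constant. Taking the union over the $O(k+1)$ possible radii, we obtain a family $\mathcal T_k$ such that
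\begin{equation}\label{eq:vol}
\sum_{\tau\in\mathcal T_k}|\tau|\lesssim2^{Ck}\mu(\Omega),
\end{equation}
and such that each of the segments $\sigma(x,l_{k+1}(x))$, $x\in\Omega$, under consideration lies in $C_1\tau$ for some $\tau\in\mathcal T_k$.

\emph{Step 4: the estimate inside a tube.} Let $x$ and $\tau$ be related in this way. Then there is an integer $b$ with $0\leq l_{k+1}(x)-b\lesssim k+1$ such that
$$|w_x-w|\leq2^{-b},\qquad2^b\leq R,$$
where $w=\pm w_\tau$ and $R$ is the length of $\tau$. By \eqref{eq:V}, the terms of $U_k(x)$ with $l>b$ contribute $O((k+1)V_k(x))$. In a term with $l\leq b$ we replace $w_x$ by $w$, which by \eqref{eq:F} costs $O(2^{l-b}V_k(x))$. What remains, if anything, is $G(x)$, where
$$G=T^{w,\xi_x}_{a',b'}f,\qquad l_k(x)<a'\leq b'\leq b.$$

Apply Lemma~\ref{lem:line}, with $2^\ell=R$, to $\partial^\alpha f$ on every line parallel to $w_\tau$. Call the resulting function $\kappa_{\tau,\alpha}$, and put
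$$\kappa_\tau(x)=\sum_{|\alpha|\leq n}\int_{B(x,1)}\kappa_{\tau,\alpha}(y)\,dy.$$
The sign of $w$ plays no role, because $T_l^{-w,\xi}=-T_l^{w,-\xi}$ for $l\geq1$. For $R'\geq2^{a'}$, the cylinder of radius $1$ with axis $x+[-R',R']w$ contains $\sigma(x,l_k(x)+1)$. Sobolev's inequality and \eqref{eq:F} therefore give
$$|G(x)|\lesssim\sum_{|\alpha|\leq n}\int_{B(x,1)}|\partial^\alpha G|\,dy\lesssim\kappa_\tau(x)V_k(x).$$
Hence $|U_k(x)|\lesssim(k+1+\kappa_\tau(x))V_k(x)$.

Since $\mu$ gives mass at most $1$ to unit balls, Jensen's inequality, Fubini's theorem and Lemma~\ref{lem:line} yield
$$\int_{C_1\tau}e^{c\kappa_\tau}\,d\mu\lesssim|\tau|.$$
By \eqref{eq:vol}, the atoms $x$ such that $x\in C_1\tau$ and $\kappa_\tau(x)>B(k+1)$, for some $k$ and $\tau\in\mathcal T_k$, have total mass
$$\lesssim\sum_{k\geq0}e^{-cB(k+1)}2^{Ck}\mu(\Omega).$$
For a large constant $B$ their mass is thus at most $\mu(\Omega)/2$. At the remaining atoms of $\Omega$,
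$$\lambda\lesssim\sum_k(k+1)V_k(x).$$
This condition is periodic, so it holds on at least half of the mass of $Q_N$. Now \eqref{eq:goal} follows from \eqref{eq:V}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:half}]
By approximation, we may assume that $f$ is a Schwartz function and that $\mu$ has compact support. Apply Proposition~\ref{prop:main} to their periodizations and let $N\to\infty$. This bounds $\sup_{w,\xi}|T_{1,b}^{w,\xi}f|$ in $L^2(\mu)$, uniformly in $b$. By \eqref{eq:mult}, $|T_0^{w,\xi}f|\lesssim\Phi*|f|$, and the integral over $H=\{w\cdot\eta<\xi\}$ is a constant multiple of $\lim_bT_{0,b}^{w,\xi}f$. Fatou's lemma completes the proof.
\end{proof}

We now pass from half-spaces to polytopes. The idea is that two transversal faces produce an average over a piece of a plane, and such averages are small for measures of dimension less than two.

For $f\in\mathcal B_N$, we understand $S_Kf$ as the sum over the indices $k\in K$. Let $\lambda_u=\min(2^u,N)$. Let $\mathcal N_u$ be the set of (non-periodic) probability measures $\nu$ supported in $\{|x|\leq n2^u\}$ such that
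$$\nu(B(z,r)+N\Z^n)\leq C_2(r/\lambda_u)^2,\qquad z\in\R^n,\ 1\leq r\leq\lambda_u.$$

\begin{lemma}\label{lem:point}
If $A$ and $C_2$ are large enough, depending on $n$ and $m$, then for $f\in\mathcal B_N$,
$$S_m^*f(x)\lesssim\sum_{u=0}^L(u+1)^n\sup_{\nu\in\mathcal N_u}\nu*\Phi*\cC f(x).$$
For rectangular sums the same holds with $\cC$ replaced by the operator $\cC_0$ in which $w$ is restricted to the coordinate vectors.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:cones}, it suffices to consider a multiplier $\one_{H_1}\cdots\one_{H_d}$ as in that lemma, with $d\geq1$. For rectangles we may take coordinate half-spaces with half-integer boundaries. By \eqref{eq:mult}, for suitable $\xi_i$ the multiplier of
$$(2\pi i)^{-d}\sum_{0\leq l_1,\dots,l_d\leq L}T_{l_1}^{w_1,\xi_1}\cdots T_{l_d}^{w_d,\xi_d}$$
differs from it by $O(2^{-L}N^C)$ at each frequency of $f$. Since $\sum|c_k|\lesssim\|f\|_1\lesssim N^{n+1}\,\Phi*|f|(x)$, the resulting error is $O(\Phi*|f|)$ when $A$ is large. Also by \eqref{eq:mult}, a product of operators $T_0$ acts on $\mathcal B_N$ as convolution with a kernel which is $O(\Phi)$. As $|f|\leq\cC f$, the error and the term $l_1=\dots=l_d=0$ are covered by $u=0$.

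Group the other terms by the first index $i$ at which $\max_jl_j$ is attained, and by the values $l_j$, $j\neq i$. Let $u$ be the largest of these values, with $u=0$ if $d=1$. There are $O((u+1)^n)$ groups for each $u$. Within a group, the sum over $l_i$ is $T_{a,L}^{w_i,\xi_i}$ with $a\geq\max(u,1)$. By \eqref{eq:shift}, $|T_{a,L}^{w_i,\xi_i}f(y)|$ is bounded by a constant times the average of $\cC f$ over $y+[-2^u,2^u]w_i$. Each other factor with $l_j\geq1$ is dominated by an average over $[-2^{l_j},2^{l_j}]w_j$.

Hence the group is $O(\nu*\Phi*\cC f(x))$, where $\nu$ is the convolution of the normalized length measures on these segments. If $u\geq1$, two of the segments are transversal and have half-length $2^u$. Cutting the parallelogram that they span into pieces with sides $\approx\lambda_u$, we see that $\nu\in\mathcal N_u$. For $u=0$ this is trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
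Choose $n-2s<\gamma<\gamma'<2$. We first show that
\begin{equation}\label{eq:single}
\|S_m^*f\|_{L^2(\mu)}\lesssim\|f\|_2
\end{equation}
for $f\in\mathcal B_N$ and every $\gamma$-measure $\mu$. The function $\Phi*\cC f$ changes by a bounded factor under unit translations. So in the $u$th term of Lemma~\ref{lem:point} we may replace the supremum by a choice $\nu_x\in\mathcal N_u$ which is periodic and constant on unit cubes. By the Cauchy--Schwarz inequality, the $L^2(\mu)$-norm of the supremum is then $O(\|\Phi*\cC f\|_{L^2(\mu')})$, where $\mu'(E)=\int\nu_x(x-E)\,d\mu(x)$.

For a ball $B$ of radius $r$ we have $\mu'(B)\lesssim\lambda_u^\gamma(r/\lambda_u)^2$ if $1\leq r\leq\lambda_u$, and $\mu'(B)\lesssim r^\gamma$ if $\lambda_u\leq r\leq N$. Thus $c\lambda_u^{\gamma'-\gamma}\mu'$ is a $\gamma'$-measure, and so are its translates. Proposition~\ref{prop:main} and Minkowski's inequality give
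$$\|\Phi*\cC f\|_{L^2(\mu')}\lesssim\lambda_u^{(\gamma-\gamma')/2}\|f\|_2.$$
Since $\lambda_u\geq2^{u/A}$ for $u\leq L$, summation over $u$ proves \eqref{eq:single}.

We return to $\T^n$. Let $f\in H^s$, let $\mu\neq0$ be a finite positive measure, and put
$$W_j(x)=\int(1+2^j|x-y|)^{-\gamma}\,d\mu(y).$$
On a ball $B$ of radius $r2^{-j}$, $r\geq1$, we have $W_j\gtrsim r^{-\gamma}\mu(B)$. Hence, after rescaling the period to $N=2^j$, the measure $c\,d\mu/W_j$ is a $\gamma$-measure. By \eqref{eq:single} and the Cauchy--Schwarz inequality,
$$\int S_m^*f_j\,d\mu\lesssim2^{jn/2}\|f_j\|_{L^2(\T^n)}\Big(\int W_j\,d\mu\Big)^{1/2}.$$
Because $0\leq n-2s<\gamma$, we have $\sum_j2^{j(n-2s)}(1+2^j|x|)^{-\gamma}\lesssim G_{2s}(x)$. Another application of the Cauchy--Schwarz inequality yields
$$\int\sum_jS_m^*f_j\,d\mu\lesssim\|f\|_{H^s}\|G_s*\mu\|_2.$$
The integrand is lower semi-continuous, so \eqref{eq:dual} gives
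$$C_{s,2}\Big(\Big\{\sum_jS_m^*f_j>\lambda\Big\}\Big)\lesssim\lambda^{-2}\|f\|_{H^s}^2.$$
This contains the stated inequality. It also shows that, outside a set of capacity zero, $\sum_jS_m^*f_j(x)<\infty$ for every $m$. If $K_i\in\cP_m$ exhausts $\Z^n$, then for each $j$ we have $S_{K_i}f_j=f_j$ for large $i$. At such points, dominated convergence gives $S_{K_i}f(x)\to\sum_jf_j(x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rect}(1)]
Write $S^*$ for the maximal rectangular sum. Let $\cC_0f_j$ be defined by rescaling to the period $N=2^j$. It is dominated by the sum of the Carleson and Hardy--Littlewood maximal functions of $f_j$ in the separate variables. These operators are bounded on $L^p(\ell^2)$ for $1<p<\infty$, by their $A_p$-weighted estimates \cite{HY} and extrapolation \cite{RdF}. Hence
$$h=\sup_j2^{js}\cC_0f_j\in L^p(\T^n).$$
Choose $1<q<p$ with $\varepsilon=s-(n-2)/q>0$, and let $h_1=(Mh^q)^{1/q}\in L^p$, where $M$ is the Hardy--Littlewood operator on $\T^n$.

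In the rescaled variables, the periodization of $\nu\in\mathcal N_u$ gives mass $O(\lambda_u^{-2})$ to unit balls. By H\"older's inequality,
$$\nu*\Phi*\cC_0f_j(x)\lesssim\Big(\lambda_u^{-2}\int_{B(x,C\lambda_u)}\Phi*(\cC_0f_j)^q\Big)^{1/q}.$$
Write $\lambda_u=2^{j-i}$, where $0\leq i\leq j$. On $\T^n$ the right-hand side is bounded by a constant times
$$\lambda_u^{(n-2)/q}2^{-js}\inf_{B(x,2^{-i})}h_1=2^{-\varepsilon(j-i)}2^{-is}\inf_{B(x,2^{-i})}h_1.$$
Since $u\leq A(j-i)$, Lemma~\ref{lem:point} now shows that
$$\sum_jS^*f_j(x)\lesssim\sum_{i\geq0}2^{-is}\inf_{B(x,2^{-i})}h_1\lesssim G_s*h_1(x)$$
for every $x$. The right-hand side is finite outside a set of $C_{s,p}$-capacity zero, and we conclude as in the previous proof.
\end{proof}

\section{Sharpness of results}

\begin{proof}[Proof of Theorem~\ref{thm:polysharp}]
Let
$$\hat f(k)=\frac1{(2+|k|)^{n-1}\log(2+|k|)},$$
so that $f\in H^{n/2-1}$. Fix $x\in(0,2\pi]^n$. The $\approx R^n$ numbers $k\cdot x$ with $|k|\leq R/2$ lie in an interval of length $O(R)$. By the pigeonhole principle, there are $\gtrsim R^{n-1}$ lattice points with $|k|\leq R$ and $|k\cdot x|<1/2$. By Dirichlet's theorem, there are arbitrarily large integers $j$ such that $|k_0\cdot x-2\pi j|<1/2$ for some $k_0\in\Z^n$. For such $j$, the slab
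$$\Sigma=\{k\in\Z^n\,:\,-1<k\cdot x-2\pi j\leq1\}$$
contains $\gtrsim R^{n-1}$ points with $|k|\leq R$ for all large $R$. Partial summation shows that $\sum_{k\in\Sigma}\hat f(k)=\infty$.

Let $K^\pm=[-R,R]^n\cap\{\eta\cdot x\leq2\pi j\pm1\}\in\cP_{2n+1}$. Then
$$\mre\big(S_{K^+}f(x)-S_{K^-}f(x)\big)\geq\cos(1)\sum_{k\in\Sigma\cap[-R,R]^n}\hat f(k).$$
So for some $R\geq j$, one of the two sums exceeds $j$ in modulus. These polytopes exhaust $\Z^n$ as $j\to\infty$.
\end{proof}

For rectangles we place Fefferman's example \cite{F1} on a square in a coordinate plane. When $sp\leq n-2$, its logarithmic growth outweighs the energy of the square. We write $\|g\|_-=\|G_s*g\|_{p'}$ for the norm of the dual space $H^{-s,p'}$.

\begin{lemma}\label{lem:block}
Let $0<sp\leq n-2$ and $\varepsilon>0$. There are arbitrarily large $R$ for which one can find a trigonometric polynomial $u$, with spectrum in $\{k\in[-2R,2R]^n:k_1>R\}$, and a smooth function $\sigma\geq0$ on $\T^n$, such that
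$$\|u\|_\infty+\|u\|_{H^{s,p}}+\|\sigma-1\|_-\leq\varepsilon,$$
while at every $x\in\supp\sigma$ some rectangular sum of $u$ with $R\leq N_i\leq2R$ exceeds $1/\varepsilon$ in modulus.
\end{lemma}

\begin{proof}
Note that $n\geq3$. Let $\beta\in C_c^\infty(1,2)$ equal $1$ on $[\frac54,\frac74]$. Let $\zeta$ satisfy $\zeta(0)=1$ and $0\leq\hat\zeta\in C_c^\infty(-1,1)$, so that $|\zeta|\geq1/2$ on $[-1,1]$. For large $M$, define on $\R^n$
$$v(x)=M\iint\beta(\xi)\beta(\eta)e^{i(x_1\xi+x_2\eta-M\xi\eta)}\,d\xi\,d\eta\ \prod_{i\geq3}\zeta(x_i).$$
Integrating first in one of the variables, we find that the first factor is $O((1+|x_i|/M)^{-4})$ for $i=1,2$. Hence $\|v\|_\infty\lesssim1$ and $\|v\|_p\lesssim M^{2/p}$.

Let $P=[\frac54M,\frac74M]^2\times[-1,1]^{n-2}$. For $x\in P$, put $a=x_2/M$ and $b=x_1/M$. The phase equals $x_1x_2/M-M(\xi-a)(\eta-b)$. If the integral is restricted to $\xi\leq a$, $\eta\leq b$, the first factor therefore has modulus
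\begin{equation}\label{eq:log}
M\Big|\int_0^\infty\!\!\int_0^\infty\beta(a-t)\beta(b-t')e^{-iMtt'}\,dt'\,dt\Big|=\log M+O(1).
\end{equation}
Indeed, the integral in $t'$ is bounded, and equals $(iMt)^{-1}+O((Mt)^{-2})$ for $Mt\geq1$.

Let $\nu\lesssim M^{-2}$ be a smooth probability density supported in $P$, and let $I_s\nu=|\cdot|^{s-n}*\nu$. Write $x''=(x_3,\dots,x_n)$. Since $s<n-2$, we have $I_s\nu(x)\lesssim M^{-2}(1+|x''|)^{s-n+2}$. Also $I_s\nu(x)\lesssim|x|^{s-n}$ for $|x|\geq5M$. Integrating, and using $sp\leq n-2$, we obtain
$$\|I_s\nu\|_{L^{p'}(\R^n)}\lesssim M^{-2/p}(\log M)^{1/p'}.$$

For $\lambda>0$ large in terms of $M$, let $v_\lambda$ and $\nu_\lambda$ be the $2\pi$-periodizations of $v(\lambda x)$ and $(2\pi\lambda)^n\nu(\lambda x)$. Then $\nu_\lambda$ has mean $1$, $\|v_\lambda\|_\infty\lesssim1$, and
$$\|v_\lambda\|_p\lesssim\lambda^{-n/p}M^{2/p},\qquad\|\nu_\lambda\|_-\lesssim\lambda^{n/p-s}M^{-2/p}(\log M)^{1/p'}.$$
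For $x\in P$, the rectangular sum of $v_\lambda$ at $x/\lambda$ with parameters $(a\lambda,b\lambda,\lambda,\dots,\lambda)$ is a Riemann sum for the restricted Fourier integral of $v$. These Riemann sums converge uniformly on $P$ as $\lambda\to\infty$. By \eqref{eq:log}, they are $\gtrsim\log M$ in modulus for large $\lambda$.

For a positive integer $Q$, put $u_0(x)=v_\lambda(Qx)$, $\sigma(x)=\nu_\lambda(Qx)$ and $R=Q\lambda$, and let $D=Q^s\lambda^{s-n/p}M^{2/p}$. Bernstein's inequality gives $\|u_0\|_{H^{s,p}}\lesssim D$. By Mikhlin's theorem, the multipliers
$$Q^s(1+|k|^2)^{s/2}(1+Q^2|k|^2)^{-s/2}\one_{k\neq0}$$
are bounded on $L^{p'}(\T^n)$, uniformly in $Q$. Hence
$$\|\sigma-1\|_-\lesssim Q^{-s}\|\nu_\lambda\|_-\lesssim D^{-1}(\log M)^{1/p'}.$$
Since $0<s<n/p$, we can let $Q$ and $\lambda$ tend to infinity while keeping $D=(\log M)^{1-2/(3p)}$. Take $u=(\log M)^{-1+1/(3p)}u_0$. Then all three norms in the lemma are $O((\log M)^{-1/(3p)})$, and the rectangular sums are $\gtrsim(\log M)^{1/(3p)}$ on $\supp\sigma$. It remains to choose $M$ large.
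\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rect}(2)]
Choose $u_j$, $\sigma_j$ and $R_j$ successively by Lemma~\ref{lem:block}, with $\varepsilon_j\leq2^{-j}$ and $R_{j+1}>2R_j$. Let $\mu_0=1$ and $\mu_j=\sigma_1\cdots\sigma_j$. Multiplication by the smooth function $\mu_{j-1}$ is bounded on $H^{-s,p'}$, so we can take $\varepsilon_j$ so small that
$$\|\mu_j-\mu_{j-1}\|_-=\|\mu_{j-1}(\sigma_j-1)\|_-\leq2^{-j-1}.$$
Then $\mu_j$ converges in $H^{-s,p'}$ to a positive distribution, that is, to a measure $\mu$. It is non-zero because $\|\mu-1\|_-\leq1/2$, and it is supported in the compact set $E=\bigcap_j\supp\sigma_j$. By \eqref{eq:dual}, $C_{s,p}(E)>0$.

The function $f=\sum_ju_j$ is continuous and belongs to $H^{s,p}$. Given $x\in E$ and $j$, let $K$ be the rectangle provided by Lemma~\ref{lem:block} for $u_j$. It contains the spectra of $u_1,\dots,u_{j-1}$ and misses those of $u_{j+1},u_{j+2},\dots$. Therefore
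\begin{equation*}
|S_Kf(x)|\geq|S_Ku_j(x)|-\sum_{i<j}\|u_i\|_\infty\geq2^j-1.\qedhere
\end{equation*}
\end{proof}

\end{document}
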